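\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Ve}{\mathsf{Vec}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\ol}{\overline}
\newcommand{\bx}{\boxtimes}

\begin{document}
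\title{Unitary anchored planar algebras\\ over arbitrary rigid $\rm C^*$-tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriques, Penneys and Tener proved that unitary anchored planar algebras in a braided unitary tensor category are equivalent to pointed unitary module multitensor categories whose action functor has a right adjoint. We prove an equivalence that requires no adjoint, no semisimplicity and no braiding. The box objects then lie in the Drinfeld center of the ind-completion of the base. We also show that the unitary structure is unique up to isomorphism, and we extend the classification of objects in commutant categories over the hyperfinite $\rm II_1$ factor from finite depth to the amenable case.
\end{abstract}

\tableofcontents

\section{Introduction}

A planar algebra \cite{Jon99} describes a pivotal category with a generator $x$ through the spaces $\Hom(1\to x^{\otimes n})$ and the action of planar tangles. Henriques, Penneys and Tener \cite{HPT1} extended this description to tensor categories $\cC$ on which a braided category $\cV$ acts, by a functor $\Phi:\cV\to\cC$ with a lift to the Drinfeld center. The vector spaces become objects of $\cV$, the tangles acquire anchor lines, and the result is called an \emph{anchored planar algebra}. The main theorem of \cite{HPT2} is the unitary version:
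\[
\left\{\parbox{4.4cm}{Unitary anchored planar algebras in $\cV$}\right\}
\ \cong\
\left\{\parbox{6.8cm}{Pointed unitary module multitensor categories over $\cV$, with a state}\right\}.
\]
There, $\cV$ is braided and semisimple with simple unit, $\cC$ is semisimple with one self-dual generator, and $\Phi$ has a right adjoint, which produces the box objects. The last hypothesis is restrictive when $\cV$ is not fusion. It fails for the forgetful functor $\mathsf{Rep}(G)\to\Hilb_{\rm fd}$ of every infinite compact group.

In this article we remove all of these hypotheses. Let $\cD$ be a rigid $\rm C^*$-tensor category with a unitary dual functor. Its unit need not be simple, and its hom spaces may be infinite dimensional. The category $\Ve(\cD)$ of linear presheaves on $\cD$ has a Drinfeld center $\cZ(\Ve(\cD))$, which is braided although $\cD$ need not be. Strings are labelled by an arbitrary set $S$ with an involution.

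\begin{thmalpha}\label{A}
There is an equivalence of categories
\[
\left\{\parbox{4.6cm}{\rm Unitary anchored planar algebras in $\cZ(\Ve(\cD))$}\right\}
\ \cong\
\left\{\parbox{7.4cm}{\rm Pivotal $\rm C^*$-categories under $\cD$, generated by objects $(x_s)_{s\in S}$ that commute with $\cD$}\right\}.
\]
The category corresponding to $\cP$ is a unitary multitensor category if and only if $\cP[\emptyset](1)$ is finite dimensional.
\end{thmalpha}

The two sides are defined in Definitions \ref{def:UAPA} and \ref{def:pointed}. Rigidity of $\cD$ cannot be dropped (Remark \ref{rem:examples}). A braiding on the base singles out a full subcategory on each side.

\begin{thmalpha}\label{B}
If $\cD=\cV$ has a unitary braiding, Theorem \ref{A} restricts to an equivalence
\[
\left\{\parbox{4.4cm}{\rm Unitary anchored planar algebras in $\Ve(\cV)$}\right\}
\ \cong\
\left\{\parbox{5.6cm}{\rm Pointed pivotal module $\rm C^*$-tensor categories over $\cV$}\right\}.
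\]
The box objects lie in $\cV$ if and only if $\Phi$ has a right adjoint. States on the two sides correspond, and when $\cV$ is a ribbon unitary tensor category, so do spherical states.
\end{thmalpha}

The theorem of \cite{HPT2} is the case where $\cV$ is a unitary tensor category, $S$ is a point, the box objects lie in $\cV$, and a faithful state is chosen. Our next result says that the unitary structure adds no new isomorphism classes.

\begin{thmalpha}\label{C}
Two unitary anchored planar algebras in $\cZ(\Ve(\cD))$ that are isomorphic as anchored planar algebras are isomorphic as unitary anchored planar algebras.
\end{thmalpha}

\subsection{Application to bimodules}

One purpose of \cite{HPT2} was the classification of objects in commutant categories. An action $\alpha$ of $\cD$ on a factor by bimodules has a commutant $\cD'$, whose objects are bimodules with a unitary half-braiding against $\alpha$. When $\cD$ is fusion and $\alpha$ is fully faithful, the finite depth objects of $\cD'$ were classified in \cite{HPT3}, for the hyperfinite factors of types $\rm II_1$, $\rm II_\infty$ and $\rm III_1$. For the hyperfinite $\rm II_1$ factor $R$, Theorem \ref{A} lets us treat infinite categories, infinite depth, and actions that are not full.

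We call an action together with a family of objects of its commutant a \emph{pointed action}. We call $\cP$ \emph{factorial} if $\cP[\emptyset](1)=\bbC$, and \emph{connected} if $\cP[\emptyset]=1$. Amenability always refers to the tensor category generated. Details are in \S\ref{sec:bim}.

\begin{thmalpha}\label{D}
Let $\cD$ be a unitary tensor category with countably many simple objects, and let $S$ be countable.
\begin{enumerate}
\item Every factorial unitary anchored planar algebra in $\cZ(\Ve(\cD))$ is the invariant of a pointed action on $L\mathbb F_\infty\mathbin{\bar\otimes}R$.
\item This invariant is a bijection from conjugacy classes of amenable pointed actions on $R$ to isomorphism classes of amenable factorial unitary anchored planar algebras.
\item Fix a fully faithful pivotal action on $R$ of an amenable $\cD$. Then amenable families in $\cD'$, up to conjugation by invertible objects of $\cD'$, correspond bijectively to isomorphism classes of amenable connected unitary anchored planar algebras. Their box objects lie in $\cZ(\cD)$.
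\end{enumerate}
\end{thmalpha}

Part (2) is false without amenability. We also give a counterexample to \cite[Conj.~1.1]{HPT3}, which is a precise form of the classification proposed in \cite[Conj.~1.2]{HPT2} for general bicommutant categories (Proposition \ref{prop:counter}). We do not settle that conjecture for conformal nets, nor the conjecture on enriched subfactors in \cite{HPT2}.

\subsection{Earlier work}

The category built in \S\ref{sec:Delta} follows the construction of \cite[\S6]{HPT1}, and its dagger structure follows \cite[\S5.2]{HPT2}. The possibility of oriented strands is noted in \cite{HPT1}. Those proofs work inside a rigid braided category, so we give independent ones. The related equivalences for enriched monoidal categories \cite{MP,DHP} also assume a right adjoint. A 3-categorical interpretation of anchored planar algebras is given in \cite{Hun}.

The use of $\Ve(\cD)$ for operator algebraic structures comes from \cite{JP}, and the operators $\ad_a$ below are the tube algebra action \cite{GJ,PSV}. For $S=\emptyset$ and $\cD$ the representation category of a compact quantum group, Theorem \ref{A} is essentially the pivotal case of the duality of Neshveyev and Yamashita for Yetter--Drinfeld algebras \cite{NY}. The norm estimates in \S\ref{sec:Cstar} are in the spirit of \cite{LR}. Theorem \ref{C} adapts Reutter's polar decomposition of monoidal equivalences \cite{Reu}. The analysis behind Theorem \ref{D} is quoted from \cite{BHP,HY,MT,Tom} and goes back to Popa \cite{Pop}. The passage from uniqueness of actions to the classification of objects of $\cD'$ follows the strategy of \cite{HPT3}.

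\subsection{Outline}

In \S\ref{sec:prelim} we fix conventions and describe $\cZ(\Ve(\cD))$. The two sides of the equivalence are defined in \S\ref{sec:cats} and \S\ref{sec:UAPA}. Theorems \ref{A} and \ref{B} are proved in \S\ref{sec:equiv}, Theorem \ref{C} in \S\ref{sec:unique}, and Theorem \ref{D} in \S\ref{sec:bim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unitary dual functors}

A \emph{pivotal $\rm C^*$-category} is an essentially small $\rm C^*$-tensor category, closed under finite direct sums and subobjects, with a unitary dual functor \cite{Pen}. If its hom spaces are finite dimensional, it is a \emph{unitary multitensor category}. If also $\End(1)=\bbC$, it is a \emph{unitary tensor category}.

We suppress the unitary coherence isomorphisms, and often write $XY$ for $X\otimes Y$. Thus $\ol{\ol X}=X$ and $\ol{XY}=\ol Y\,\ol X$. The maps $\ev_X:\ol XX\to1$ and $\coev_X:1\to X\ol X$ are multiplicative in $X$, and $\ev_X^\dag=\coev_{\ol X}$. A choice of duals with these properties is a unitary dual functor exactly when the left and right mates of each morphism $f$ agree. We write $f^\vee$ for the mate, and $\ol f=(f^\dag)^\vee$. For $f\in\End(X)$ we put
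\[
\tr_L(f)=\ev_X(1\otimes f)\coev_{\ol X},\qquad
\tr_R(f)=\ev_{\ol X}(f\otimes1)\coev_X .
\]
We use the planar graphical calculus \cite{Sel}. It is invariant under isotopy, and $f\mapsto\ol f$ is reflection in a vertical axis.

\subsection{The center of the ind-completion}

Fix a pivotal $\rm C^*$-category $\cD$, which we take to be strict. Let $\Ve(\cD)$ be the category of linear functors from $\cD^{\rm op}$ to complex vector spaces, with Day convolution. It contains $\cD$, and $P(d)=\Hom(d\to P)$. Every object is a colimit of objects of $\cD$, and $\otimes$ preserves colimits. A morphism $Z:P_1\otimes\cdots\otimes P_k\to Q$ is the same as a natural family of multilinear maps
\[
P_1(d_1)\times\cdots\times P_k(d_k)\longrightarrow Q(d_1\cdots d_k).
\]
Rigidity of $\cD$ gives $\Hom(d\to a\otimes P\otimes b)=P(\ol a\,d\,\ol b)$.

An object of $\cZ(\Ve(\cD))$ is an object $P$ with natural isomorphisms $\sigma_a:a\otimes P\to P\otimes a$, for $a\in\cD$, such that $\sigma_{ab}=(\sigma_a\otimes1)(1\otimes\sigma_b)$. These extend by colimits to isomorphisms $\sigma_Q$ for all $Q\in\Ve(\cD)$. The braiding is $\beta_{Q,P}=\sigma_Q$. For $f\in P(d)$, define $\ad_af\in P(ad\ol a)$ by
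\begin{equation}\label{eq:ad}
\ad_af=(1\otimes\ev_{\ol a})(\sigma_a\otimes1)(1_a\otimes f\otimes1_{\ol a})
=(\ev_{\ol a}\otimes1)(1\otimes\sigma_{\ol a}^{-1})(1_a\otimes f\otimes1_{\ol a}).
\end{equation}
The two expressions agree by naturality of $\sigma$ for $\ev_{\ol a}$. These operators determine $\sigma$, since
\begin{equation}\label{eq:sigma}
\sigma_a(1_a\otimes f)=(\ad_af\otimes1_a)(1_{ad}\otimes\coev_{\ol a}).
\end{equation}
Consequently, a morphism $Z$ as above lies in the center if and only if
\begin{equation}\label{eq:central}
\ad_aZ(f_1,\dots,f_k)=Z(\ad_af_1,\dots,\ad_af_k)\circ\iota ,
\end{equation}
where $\iota$ inserts $\coev_{\ol a}$ between consecutive $d_i$. For $k=0$, read $\iota=\ev_{\ol a}$. The twist is
\[
\theta_P(f)=\ad_d(f)\circ(1_d\otimes\coev_d),\qquad f\in P(d).
\]

If $\cD=\cV$ has a unitary braiding, then $\sigma_a=\beta_{a,P}$ makes $\Ve(\cV)$ a full braided subcategory of $\cZ(\Ve(\cV))$. On $\cV$, the above twist is the one used in \cite[\S4.3]{HPT2}.

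\section{Tensor categories under $\cD$}\label{sec:cats}

Fix a set $S$ with an involution $s\mapsto\ol s$, possibly with fixed points. For a word $w=s_1\cdots s_n$, put $\ol w=\ol{s_n}\cdots\ol{s_1}$.

\begin{defn}\label{def:pointed}
A \emph{pointed category under $\cD$} is a pivotal $\rm C^*$-category $\cC$ with:
\begin{itemize}
\item a pivotal unitary tensor functor $\Phi:\cD\to\cC$;
\item objects $x_s$ and unitaries $r_s:x_{\ol s}\to\ol{x_s}$ with $r_{\ol s}=r_s^\vee$, which we use to identify $x_{\ol s}$ with $\ol{x_s}$;
\item unitaries $e_{a,s}:\Phi(a)x_s\to x_s\Phi(a)$, natural in $a$, with $e_{ab,s}=(e_{a,s}\otimes1)(1\otimes e_{b,s})$.
\end{itemize}
Define $x_w$, $e_{a,w}$, $\ev_w$ and $\coev_w$ multiplicatively in the word $w$. We require that
\[
e_{a,s\ol s}(1\otimes\coev_s)=\coev_s\otimes1,
\]
and that every object be a summand of a finite direct sum of objects $\Phi(a)x_w$.

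A morphism is a pivotal unitary tensor functor $G:\cC_1\to\cC_2$, with a unitary monoidal isomorphism $\gamma:\Phi_2\Rightarrow G\Phi_1$ and unitaries $\xi_s:x_{2,s}\to G(x_{1,s})$ compatible with $r$ and $e$. We identify morphisms related by a monoidal natural isomorphism compatible with $\gamma$ and $\xi$. Such an isomorphism is prescribed on the objects $\Phi(a)x_w$, so it is unique and unitary.
\end{defn}

We usually omit $\Phi$ from morphisms and subscripts. We draw $e_{a,s}$ as a $\cD$-strand passing over an $S$-string.

\begin{lem}\label{lem:calculus}
Diagrams with such crossings are invariant under planar isotopy, under Reidemeister II moves between a $\cD$-strand and an $S$-string, and under sliding a morphism of $\cD$ over an $S$-string. Conjugation reflects them.
\end{lem}
\begin{proof}
The crossings commute with $\coev_s$ by assumption, and with $\ev_s$ by unitarity. They commute with morphisms of $\cD$, including cups and caps, by naturality. Hence a quarter turn of a crossing is an inverse crossing. So the value of a crossing does not depend on its position, and the Reidemeister moves say that $e$ is invertible. Finally, $\ol{e_{a,s}}=(e_{a,s}^{-1})^\vee=e_{\ol a,\ol s}^{-1}$, which is the reflected crossing.
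\end{proof}

Suppose that $\cD=\cV$ has a unitary braiding. A \emph{pointed pivotal module $\rm C^*$-tensor category} over $\cV$ consists of $(\cC,\Phi,x,r)$ as above, and a braided lift of $\Phi$ to the unitary Drinfeld center of $\cC$. Equivalently, the $e_{a,s}$ extend to unitary half-braidings $e_{a,X}$, for all $X\in\cC$, with $e_{a,\Phi(b)}=\Phi(\beta_{a,b})$. Such an extension is unique, because the $x_s$ and $\Phi(b)$ generate. So these categories form a full subcategory of the pointed categories under $\cV$.

\section{Unitary anchored planar algebras}\label{sec:UAPA}

\subsection{Anchored planar algebras}

We use the anchored planar tangles of \cite{HPT1,HPT2}. Such a tangle consists of input discs inside an output disc, disjoint strings, and an anchor point on each circle. Each inner anchor point is joined to the outer one by an anchor line. Anchor lines may cross strings, but they avoid each other and the input discs. Inputs are numbered from left to right, as seen from the outer anchor point. In a composite, the anchor lines of the inner tangle continue in parallel along the anchor line of the disc that it fills.

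Each string is oriented and labelled by an element of $S$, where reversing the orientation replaces $s$ by $\ol s$. Each circle then carries a word, read clockwise from its anchor point with the strings oriented outwards. The tangle $\ol T$ is the mirror image of $T$, with every label $s$ replaced by $\ol s$.

We draw a disc with word $w\ol v$ as a box with $v$ at the bottom, $w$ at the top and the anchor point on the left, and we write $[v\to w]$ for $[w\ol v]$. We need the following tangles.
\begin{itemize}
\item $j_w$ has no inputs, and consists of vertical strings in a box $[w\to w]$.
\item $m$ stacks a box $[v\to w]$ on top of a box $[u\to v]$. The upper box is the first input.
\item $t$ places a box $[v\to w]$ to the left of a box $[v'\to w']$. The anchor line of the right box passes below the left box, so the left box is the first input.
\item $t'$ is the same, but that line passes above the left box, so the right box is the first input.
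\item $\lambda_u=t(j_u,-)$ and $\rho_u=t(-,j_u)$ add vertical strings on the left and on the right.
\item $\tau_w$ is annular with radial strings. Its anchor line winds once clockwise on its way in.
\end{itemize}

\begin{defn}
An \emph{anchored planar algebra} in $\cZ(\Ve(\cD))$ consists of objects $\cP[w]$ and morphisms $Z(T):\cP[w_1]\otimes\cdots\otimes\cP[w_k]\to\cP[w_0]$ of $\cZ(\Ve(\cD))$, for isotopy classes of tangles $T$. They must respect identities and composition, and satisfy
\[
Z(t')=Z(t)\circ\beta\quad\text{(braiding)},\qquad Z(\tau_w)=\theta_{\cP[w]}\quad\text{(twist)}.
\]
A morphism is a family of morphisms in $\cZ(\Ve(\cD))$ that commutes with every $Z(T)$.
\end{defn}

These are the axioms of \cite[\S4.2]{HPT2}. We write $m$, $t$, etc.\ for $Z(m)$, $Z(t)$, etc.

\begin{lem}\label{lem:generate}
Every tangle is a composite of tangles without inputs and of tangles $m$, $\lambda_u$, $\rho_u$.
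\end{lem}
\begin{proof}
The complement of the input discs and anchor lines is a disc, so any two systems of $k$ discs with anchor lines are ambient isotopic. We may therefore place the inputs at distinct heights, as thin boxes with all their strings on top. We may also let each anchor line run horizontally to the left edge, and then along that edge. Put the strings in general position, and cut into horizontal strips. Each strip either has no input, or has the form $\lambda_u\rho_{u'}$. The strips are stacked using $m$.
\end{proof}

\subsection{Unitarity}

\begin{defn}\label{def:UAPA}
A \emph{unitary anchored planar algebra} is an anchored planar algebra with antilinear maps $\cP[w](d)\to\cP[\ol w](\ol d)$, $f\mapsto\ol f$, satisfying the following two axioms.
\begin{enumerate}
\item[(P1)] We have $\ol{\ol f}=f$, $\ol{f\phi}=\ol f\,\ol\phi$ for morphisms $\phi$ of $\cD$, $\ol{\ad_af}=\ad_a\ol f$, and
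\[
\ol{Z(T)(f_1,\dots,f_k)}=Z(\ol T)(\ol{f_k},\dots,\ol{f_1}).
\]
\item[(P2)] The $*$-algebra $A=\cP[\emptyset](1)$, with product $m$, is a $\rm C^*$-algebra. Each $\cP[w](d)$ is a Hilbert $A$-module for the action $t$ and the inner product
\[
\langle f,g\rangle=m(f,\ol g)\circ\coev_d\in A,
\]
where $m:\cP[\ol w\to\emptyset]\otimes\cP[\emptyset\to\ol w]\to\cP[\emptyset]$.
\end{enumerate}
Morphisms must commute with conjugation. A \emph{state} is a state $\psi$ on $A$. It is \emph{spherical} if, for each $s$ and $f\in\cP[s\to s](1)$, it takes the same value on the left and right closures of $f$.
\end{defn}

The algebra $A$ is commutative by the braiding axiom. When $A$ is finite dimensional, (P2) reduces to positivity of a scalar form (Proposition \ref{prop:Cstar}).

\section{The equivalence}\label{sec:equiv}

\subsection{From categories to anchored planar algebras}

Let $\cC$ be a pointed category under $\cD$, and put
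\[
\cP[w](d)=\cC(\Phi(d)\to x_w).
\]
Frobenius reciprocity identifies $\Hom(d\to a\otimes\cP[w]\otimes b)$ with $\cC(\Phi(d)\to\Phi(a)x_w\Phi(b))$. So composition with $e_{a,w}$ defines a half-braiding $\sigma_a$ on $\cP[w]$, for which
\begin{equation}\label{eq:adC}
\ad_af=(1_w\otimes\ev_{\ol a})(e_{a,w}\otimes1)(1_a\otimes f\otimes1_{\ol a}).
\end{equation}
In pictures, $\ad_af$ adds an $a$-arc that goes around the coupon $f$, over all of its strings.

Given a tangle $T$ and $f_i\in\cP[w_i](d_i)$, fill the $i$-th disc with $f_i$, and label its anchor line by $\Phi(d_i)$. Let anchor lines pass over strings. Define $Z(T)(f_1,\dots,f_k)$ to be the value of this diagram in $\cC$.

\begin{prop}
With the conjugation of $\cC$, this is a unitary anchored planar algebra $\Lambda(\cC)$.
\end{prop}
\begin{proof}
Strings do not cross each other, and neither do anchor lines. A generic isotopy of $T$ therefore changes the diagram only by planar isotopies and Reidemeister II moves. By Lemma \ref{lem:calculus}, $Z(T)$ is well defined and natural in the $d_i$. The identity axiom is clear. The composition axiom holds because parallel anchor lines may be merged, by multiplicativity of $e$.

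To check \eqref{eq:central}, note that on its left side the $a$-arc follows the output circle. On its right side, the arc follows the boundary of a neighbourhood of the input discs and anchor lines. The region between these two arcs is a disc that contains only strings. So Lemma \ref{lem:calculus} moves one arc to the other.

By \eqref{eq:sigma}, the braiding axiom says that for $f\in\cP[v\to w](d)$ and $f'\in\cP[v'\to w'](a)$,
\[
t'(f',f)=t(\ad_af,f')\circ(1_{ad}\otimes\coev_{\ol a}).
\]
On the right, the $a$-strand passes above $f$, returns below $f$, turns around, and passes below $f$ again to reach $f'$. Retracting this finger gives the left side. The two sides of the twist axiom are the same diagram, by \eqref{eq:adC}.

Axiom (P1) is the last statement of Lemma \ref{lem:calculus}. For (P2), we have $A=\End(1_\cC)$ and
\begin{equation}\label{eq:inner}
\langle f,g\rangle=\tr_R(fg^\dag)=\big((g\otimes1)\coev_d\big)^\dag\big((f\otimes1)\coev_d\big).
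\end{equation}
Thus $\cP[w](d)$ is isomorphic to the Hilbert $A$-module $\cC(1\to x_w\Phi(\ol d))$.
\end{proof}

A morphism $(G,\gamma,\xi)$ preserves all of these diagrams. So $f\mapsto\xi_w^{-1}G(f)\gamma_d$ makes $\Lambda$ a functor.

\subsection{From anchored planar algebras to categories}\label{sec:Delta}

Let $\cP$ be an anchored planar algebra. Define $\cC_0$ to have objects $(a,v)$, with $a\in\cD$ and $v$ a word, and hom spaces
\[
\cC_0\big((a,v)\to(b,w)\big)=\Hom\big(a\to b\otimes\cP[v\to w]\big).
\]
The identity of $(a,v)$ is $1_a\otimes j_v$, and $(a,v)\bx(a',v')=(aa',vv')$. For $f:(a,v)\to(b,w)$, $g:(b,w)\to(c,u)$ and $f':(a',v')\to(b',w')$, put
\[
g\circ f=(1_c\otimes m)(g\otimes1)f,\qquad
f\bx f'=(1_{bb'}\otimes t)(1_b\otimes\sigma_{b'}^{-1}\otimes1)(f\otimes f').
\]

\begin{lem}
$(\cC_0,\bx)$ is a strict monoidal category.
\end{lem}
\begin{proof}
By isotopy, $m$ and $t$ are associative and unital, and $t(j_v,j_{v'})=j_{vv'}$. Omitting subscripts, isotopy also gives
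\[
t=m(\rho\otimes\lambda),\quad t'=m(\lambda\otimes\rho),\quad
\lambda m=m(\lambda\otimes\lambda),\quad \rho m=m(\rho\otimes\rho).
\]
Write $m_4$ for the fourfold product. Applying the braiding axiom to the two middle factors,
\begin{equation}\label{eq:interchange}
m(t\otimes t)=m_4(\rho\otimes\lambda\otimes\rho\otimes\lambda)
=m_4(\rho\otimes\rho\otimes\lambda\otimes\lambda)(1\otimes\beta\otimes1)
=t(m\otimes m)(1\otimes\beta\otimes1).
\end{equation}
Composition in $\cC_0$ is associative and unital because $m$ is. The same holds for $\bx$, because $\sigma$ is multiplicative and $t$ and $j$ commute with half-braidings.

For the interchange law, take $f:a\to bH_1$, $g:b\to cH_2$, $f':a'\to b'H_1'$ and $g':b'\to c'H_2'$, where the $H$'s are box objects. Naturality of the half-braiding of $H_1$ gives
\[
(g'\otimes1_{H_1})\sigma_{b'}^{-1}=(1_{c'}\otimes\beta_{H_2',H_1}^{-1})(\sigma_{c'}^{-1}\otimes1)(1_{H_1}\otimes g').
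\]
Hence $(g\bx g')\circ(f\bx f')$ is obtained as follows. Apply $(g\otimes1)f\otimes(g'\otimes1)f'$ to reach $cH_2H_1c'H_2'H_1'$, move $c'$ to the left past $H_2H_1$, and apply $m(t\otimes t)(1\otimes\beta^{-1}\otimes1)$. By \eqref{eq:interchange}, the last map is $t(m\otimes m)$. Since $m$ commutes with half-braidings, the result is $(g\circ f)\bx(g'\circ f')$.
\end{proof}

Call a morphism \emph{elementary} if it has the form $\phi\otimes Z(T)$, with $\phi$ in $\cD$ and $T$ a tangle without inputs. As $Z(T)$ commutes with half-braidings, elementary morphisms compose and tensor factor by factor. We obtain:
\begin{itemize}
\item a monoidal functor $\Phi(a)=(a,\emptyset)$, and objects $x_w=(1,w)$;
\item half-braidings $e_{a,w}=1_{(a,w)}$, since $\Phi(a)\bx x_w=x_w\bx\Phi(a)$ naturally in $a$;
\item multiplicative duals $\ol{(a,v)}=(\ol a,\ol v)$, with elementary evaluations and coevaluations made from those of $a$ and from nested caps and cups. They commute with $e$.
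\end{itemize}

By construction $\cC_0(\Phi(d)\to x_w)=\cP[w](d)$. More generally, every morphism $(a,v)\to(b,w)$ is uniquely of the form
\[
[F]=(1_b\otimes F)(\coev_b\otimes1_a),\qquad F\in\cP[v\to w](\ol ba).
\]
The definitions and \eqref{eq:ad} give, for $[G]$ with target $(c,u)$ in the first line,
\begin{equation}\label{eq:dictionary}
\begin{gathered}
{}[G]\circ[F]=[m(G,F)(1_{\ol c}\otimes\coev_b\otimes1_a)],\\
1_{x_u}\bx[F]=[\lambda_uF],\qquad [F]\bx1_{x_u}=[\rho_uF],\\
1_{\Phi(c)}\bx[F]=[F(1_{\ol b}\otimes\ev_c\otimes1_a)],\qquad [F]\bx1_{\Phi(c)}=[\ad_{\ol c}F].
\end{gathered}
\end{equation}
The second expression in \eqref{eq:ad} shows that \eqref{eq:adC} holds in $\cC_0$. Also, viewing $F$ as a morphism $\Phi(\ol ba)\to x_wx_{\ol v}$, we have
\begin{equation}\label{eq:bend}
[F]=(1_b\bx1_w\bx\ev_v)(1_b\bx F\bx1_v)(\coev_b\bx1_a\bx1_v).
\end{equation}
Indeed, the annular tangle that applies $\rho_v$ and then caps off $\ol vv$ is the identity tangle.

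\begin{lem}\label{lem:pivotal}
Left and right mates agree in $\cC_0$.
\end{lem}
\begin{proof}
The morphisms whose mates agree are closed under $\circ$ and $\bx$, and they include all evaluations and coevaluations. By \eqref{eq:bend}, it suffices to treat $f:\Phi(d)\to x_w$. Its two mates $f^r,f^l:x_{\ol w}\to\Phi(\ol d)$ are characterised by
\[
(f\bx1)\coev_d=(1\bx f^r)\coev_w,\qquad \ev_{\ol w}(f\bx1)=\ev_{\ol d}(1\bx f^l).
\]
For $h:1\to x_w\Phi(\ol d)$, put $\Theta(h)=(1_w\bx\ev_{\ol d})(1_d\bx h)$. Since $1_w\bx\ev_{\ol d}=\ev_{\ol d}\bx1_w$, the map $\Theta$ is injective by Frobenius reciprocity. By \eqref{eq:adC},
\[
\Theta\big((1\bx f^r)\coev_w\big)=\ad_d(f)(1_d\otimes\coev_d)=\theta_{\cP[w]}(f).
\]
On the other hand,
\[
\Theta\big((1\bx f^l)\coev_w\big)=(1_w\bx\ev_{\ol w})(1_w\bx f\bx1_{\ol w})(1_d\bx\coev_w).
\]
The right side is $Z(T)(f)$ for an annular tangle $T$ with a straight anchor line. Its strings leave the top of the box, descend on the right, pass underneath, and ascend on the left. Rotating the inner disc by a full turn shows that $T=\tau_w$. The twist axiom now gives $(1\bx f^r)\coev_w=(1\bx f^l)\coev_w$, so $f^r=f^l$.
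\end{proof}

\subsubsection{Adding the dagger structure}\label{sec:Cstar}

Assume (P1), and define $[F]^\dag=[\ol F]$. Reflection preserves $\lambda_u$ and $\rho_u$, and it exchanges the inputs of $m$. The evaluations and coevaluations of $\cD$ are self-conjugate. So \eqref{eq:dictionary} shows that $\dag$ reverses composition, and commutes with tensoring by $x_u$ or $\Phi(c)$ on either side. Hence $\cC_0$ is a monoidal dagger category.

On an elementary morphism, $\dag$ takes the adjoint of $\phi$ and reflects $T$. So $\Phi$ is a dagger functor and $\ev_X^\dag=\coev_{\ol X}$. By Lemma \ref{lem:pivotal}, our duals form a unitary dual functor. For $f\in\cP[w](d)$, formula \eqref{eq:bend} exhibits $f^\dag$ as the mate of $\ol f$. So conjugation in $\cC_0$ agrees with the given one, and \eqref{eq:inner} holds in $\cC_0$.

\begin{prop}\label{prop:Cstar}
If {\rm(P2)} holds, then $\cC_0$ is a $\rm C^*$-tensor category.

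Suppose instead that $A$ is finite dimensional, and has a linear functional $\psi$ with $\psi\langle f,f\rangle>0$ for all nonzero $f\in\cP[w](d)$. Then {\rm(P2)} holds, and all hom spaces of $\cC_0$ are finite dimensional.
\end{prop}
\begin{proof}
In the second case, $\psi$ is a faithful positive functional on $A$, so $A$ is a $\rm C^*$-algebra. For each minimal projection $p\in A$ we have $\psi(p\langle f,f\rangle)=\psi\langle pf,pf\rangle\ge0$, so $\langle f,f\rangle\geq0$. Thus in both cases, by \eqref{eq:inner}, each $M_X=\cC_0(1\to X)$ is a pre-Hilbert $A$-module with inner product $\eta^\dag\xi$. Write $|\xi|=\|\xi^\dag\xi\|^{1/2}$.

For $f:X\to Y$, let $\|f\|$ be the supremum, over all objects $U$ and $W$, of the norm of
\[
(1_U\bx f\bx1_W)\circ-\ :\ M_{UXW}\to M_{UYW}.
\]
First take $\xi\in M_X$, and put $z=\xi^\dag\xi$. We have $|\xi|^2-z=y^\dag y$ for some $y\in A$. Therefore
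\[
\eta^\dag(1_U\bx z\bx1_W)\eta\le|\xi|^2\,\eta^\dag\eta\qquad\text{for all }\eta\in M_{UW}.
\]
This gives $\|\xi\|\le|\xi|$, and Cauchy--Schwarz gives $\|\xi^\dag\|\le|\xi|$.

For general $f$, put $\xi_f=(f\bx1)\coev_X$. Then $f=(1_Y\bx\coev_{\ol X}^\dag)(\xi_f\bx1_X)$, and so
\begin{equation}\label{eq:norms}
\|f\|\le|\coev_{\ol X}|\,|\xi_f|,\qquad |\xi_f|\le|\coev_X|\,\|f\|.
\end{equation}
Hence $\cC_0$ acts faithfully and isometrically, by adjointable operators, on the completions of the modules $\bigoplus_{U,W}M_{UXW}$. Tensoring with an object on either side is contractive. So the completion of $\cC_0$ is a $\rm C^*$-tensor category. Under (P2), $\cC_0$ is already complete by \eqref{eq:norms}.

In the second case, \eqref{eq:norms} shows that $\|f\|$ is equivalent to the Hilbert space norm $\psi(\xi_f^\dag\xi_f)^{1/2}$. The linking $\rm C^*$-algebra of any two objects of the completion is then reflexive, and hence finite dimensional. So $\cC_0$ has finite dimensional hom spaces, and (P2) follows.
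\end{proof}

For unitary $\cP$, let $\Delta(\cP)$ be the completion of $\cC_0$ under direct sums and subobjects. It is a pointed category under $\cD$, with $r_s=1$. A morphism $H$ preserves everything in \eqref{eq:dictionary}, as well as conjugation and elementary morphisms. So $[F]\mapsto[HF]$ makes $\Delta$ a functor.

\subsection{Equivalence}

\begin{proof}[Proof of Theorem \ref{A}]
We have seen that $\Lambda\Delta(\cP)$ and $\cP$ have the same presheaves, the same operators $\ad_a$ and the same conjugation. They agree on tangles without inputs, because such tangles compose and tensor in $\cC_0$ by stacking and juxtaposition.

In any pointed category, bend $F\in\cP[v\to w](d)$ into a morphism $\Phi(d)x_v\to x_w$. The tangles $m$, $\rho_u$ and $\lambda_u$ then act by
\[
G\circ(1\otimes F),\qquad F\otimes1_u,\qquad (1_u\otimes F)(e_{d,u}\otimes1_v).
\]
In $\cC_0$, these are the given operations, by \eqref{eq:bend} and \eqref{eq:dictionary}. Lemma \ref{lem:generate} now gives $\Lambda\Delta(\cP)=\cP$, compatibly with morphisms.

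Conversely, let $\cP=\Lambda(\cC)$. Define $\varepsilon:\cC_0\to\cC$ by sending $(a,v)$ to $\Phi(a)x_v$, and $[F]$ to the right side of \eqref{eq:bend} evaluated in $\cC$. This is bijective on hom spaces by Frobenius reciprocity. Use the unitaries
\[
1\otimes e_{a',v}^{-1}\otimes1:\Phi(a)x_v\Phi(a')x_{v'}\to\Phi(aa')x_{vv'}
\]
as tensorator. They are coherent by multiplicativity of $e$.

With these identifications, the formulas \eqref{eq:dictionary} hold in $\cC$. Those for composition, $\rho_u$ and $1_{\Phi(c)}\bx[F]$ are zigzag identities. For $\lambda_u$, slide the $u$-strings under the cup of $b$. For $\ad_{\ol c}$, the $c$-strand crosses $v$ and $w$, and so forms the arc in \eqref{eq:adC}. Pivotality of $\cC$ gives $\varepsilon([F])^\dag=\varepsilon([\ol F])$.

So $\varepsilon$ is a fully faithful unitary tensor functor that preserves $\Phi$, $x$, $e$ and the duals. Since the objects $\Phi(a)x_v$ generate, it extends to an equivalence $\Delta\Lambda(\cC)\to\cC$. For a morphism $(G,\gamma,\xi)$, the unitaries $\gamma_a\otimes\xi_v$ identify $\varepsilon\circ\Delta\Lambda(G)$ with $G\circ\varepsilon$. Thus $\varepsilon$ is natural. The last statement of the theorem follows from Proposition \ref{prop:Cstar}, as $A=\End(1_\cC)$.
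\end{proof}

\subsection{The braided case}

\begin{proof}[Proof of Theorem \ref{B}]
The box objects of $\Lambda(\cC)$ lie in $\Ve(\cV)$ if and only if
\begin{equation}\label{eq:module}
e_{a,w}(1_a\otimes f)=(f\otimes1_a)\Phi(\beta_{a,d})\qquad\text{for all }f:\Phi(d)\to x_w .
\end{equation}
In a module tensor category, this is naturality of the half-braiding.

Conversely, assume \eqref{eq:module}. Define $e_{a,X}$ multiplicatively on products $X$ of objects $x_s$ and $\Phi(b)$, starting from $e_{a,s}$ and $\Phi(\beta_{a,b})$. It is natural for morphisms of $\cV$, and for the cups and caps of $x_s$. It is natural for $e_{b,s}$, because $e_{-,s}$ is natural for $\beta_{a,b}$. It is natural for each $f$ by \eqref{eq:module}. By \eqref{eq:bend}, these morphisms and the inverses $e_{b,s}^{-1}$ generate all others. So $e_{a,-}$ extends to a unitary half-braiding on $\cC$. It is natural and multiplicative in $a$, because this is so on generators. This proves the equivalence.

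The functor $\Phi$ has a right adjoint if and only if every presheaf $\cC(\Phi(-)\to X)$ is representable. For $X=\Phi(a)x_w$, this presheaf is $a\otimes\cP[w]$. Representable presheaves are closed under finite sums and summands. So the adjoint exists exactly when every $\cP[w]$ lies in $\cV$.

States correspond because $A=\End(1_\cC)$. Call $X$ \emph{good} if $\psi\tr_L=\psi\tr_R$ on $\End(X)$. A state on $\cP$ is spherical when every $x_s$ is good, and a state on $\cC$ is spherical when every object is good. Good objects are closed under sums and summands. They are also closed under tensor products: for $f\in\End(XY)$, both $\psi\tr_L(f)$ and $\psi\tr_R(f)$ equal the value of $\psi$ on $f$ with $X$ closed on the left and $Y$ on the right.

It remains to show that $\Phi(a)$ is good for each simple $a$ in a ribbon unitary tensor category $\cV$. For $f\in\End(\Phi(a))$, put $F=\ev_a(1\otimes f)\in\cP[\emptyset](\ol aa)$. Then
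\[
\tr_L(f)=F\circ\coev_{\ol a},\qquad \tr_R(f)=\ad_a(F)\circ(\coev_a\otimes\coev_a).
\]
By \eqref{eq:module}, the second expression is $F\circ\phi$ for some $\phi\in\cV(1\to\ol aa)=\bbC\coev_{\ol a}$ that is independent of $f$. So $\tr_R=\kappa\tr_L$ on $\End(\Phi(a))$ for a scalar $\kappa$. Taking $f=1$ gives $\kappa=1$, since $\cV$ is spherical.
\end{proof}

\begin{rem}
We compare our definition with that of \cite[\S4.3]{HPT2}. Let $\cV$ be a braided unitary tensor category, let $S$ be a point, and suppose that $\cP[n]\in\cV$.

By Yoneda, an involutive natural conjugation is the same as a family of real structures $\cP[n]\to\ol{\cP[n]}$. Compatibility with $\ad_a$ is automatic, as the braiding is unitary. So the two reflection axioms agree.

A morphism $\cP[0]\to1$ is the same as a functional $\psi$ on $A$. The positivity axiom of \cite{HPT2} then says that $\psi\langle f,g\rangle=\tr_R(g^\dag f)$ for all $f,g\in\cV(d\to\cP[n])$. This implies (P2) by Proposition \ref{prop:Cstar}. Conversely, given (P2) and a faithful state, the forms $\psi\langle\cdot,\cdot\rangle$ make $\cP[n]$ a dagger functor $\cV^{\rm op}\to\Hilb$. The unitary Yoneda lemma \cite[\S2.1]{HPT2} supplies a representing object for which that axiom holds. So Theorem \ref{B} contains \cite[Thm.~A]{HPT2}.
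\end{rem}

\begin{rem}\label{rem:examples}
Both enlargements of the ambient category are needed, even for $S=\emptyset$. For the forgetful functor on $\mathsf{Rep}(G)$, the box object $\cP[\emptyset]$ is the algebra of matrix coefficients of $G$. For a normal subgroup $N$ of a discrete group $\Gamma$, the functor $\Hilb_\Gamma\to\Hilb_{\Gamma/N}$ on finite dimensional graded Hilbert spaces gives $\cP[\emptyset]=\bbC[N]$, with $\Gamma$ acting by conjugation. If $N$ contains an infinite conjugacy class of $\Gamma$, this is not a sum of objects of $\cZ(\Hilb_\Gamma)$.

Rigidity of $\cD$ is also needed. Let $\cD$ be the category of finite dimensional $\mathbb N$-graded Hilbert spaces, and let $\Phi_n:\cD\to\Hilb_{\mathbb Z}$ send its generator to $\bbC^n$ in degree one. For $n\geq1$ these functors are pairwise inequivalent, but $\Hom(\Phi_n(-)\to1)$ is always the unit object.
\end{rem}

\section{Uniqueness of the unitary structure}\label{sec:unique}

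\begin{proof}[Proof of Theorem \ref{C}]
Let $H:\cP_1\to\cP_2$ be an isomorphism of anchored planar algebras. By (P1), so is $\ol H:f\mapsto\ol{H\ol f}$. An algebra isomorphism between commutative $\rm C^*$-algebras preserves the involution, so $\ol H=H$ on $A$. Put $K=\ol H^{-1}H$. Applying $\ol H$ to $\langle Kf,g\rangle=m(Kf,\ol g)\coev_d$ gives
\[
H\langle Kf,g\rangle=m(Hf,\ol{Hg})\coev_d=\langle Hf,Hg\rangle .
\]
Hence $K$ is a positive, adjointable and invertible operator on each Hilbert module $\cP_1[w](d)$. So $K^z$ is defined for all $z\in\bbC$.

We claim that $K^z$ is an automorphism of $\cP_1$. Let $B$ be one of the structure maps $Z(T)$, $\ad_a$ or $-\circ\phi$. It is a bounded multilinear map, since it is given by composition and tensor product in $\Delta(\cP_1)$. The function
\[
z\longmapsto K^{-z}B(K^zf_1,\dots,K^zf_k)-B(f_1,\dots,f_k)
\]
is entire of exponential type. It is bounded on the imaginary axis, where $K^z$ is isometric, and it vanishes at the integers. By Carlson's theorem, it vanishes identically. This proves the claim.

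Conjugation is bounded, and it intertwines $K$ with $\ol K=K^{-1}$. By polynomial approximation, it intertwines $K^{-1/2}$ with $K^{1/2}$. The isomorphism $U=HK^{-1/2}$ therefore satisfies
\[
\ol U=\ol HK^{1/2}=HK^{-1}K^{1/2}=U .
\]
So $U$ is an isomorphism of unitary anchored planar algebras. It agrees with $H$ on $A$, so it preserves any states that $H$ preserves.
\end{proof}

\section{Objects in commutant categories}\label{sec:bim}

\subsection{The amenable case}

For a $\rm II_1$ factor $N$, let $\Bim_{\rm bf}(N)$ be the category of bifinite bimodules. We give it the unitary dual functor for which the two loops of an irreducible bimodule are its left and right von Neumann dimensions \cite{Pen}. Conjugation by an invertible bimodule preserves these dimensions, so it is pivotal.

A \emph{pointed action} of $\cD$ on $N$ is a pivotal unitary tensor functor $\alpha:\cD\to\Bim_{\rm bf}(N)$, together with bimodules $x_s$ and unitaries $r_s$, $e_{a,s}$ as in Definition \ref{def:pointed}. So the $x_s$ are dualizable objects of the commutant $\cD'$. These data generate a full subcategory $\cC\subset\Bim_{\rm bf}(N)$, which is a pointed category under $\cD$. The \emph{invariant} of the pointed action is $\Lambda(\cC)$, that is,
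\[
\cP[w](d)=\Hom_{N\text{-}N}(\alpha(d)\to x_w).
\]
Two pointed actions are \emph{conjugate} if conjugation by an invertible bimodule carries one to the other, up to unitaries compatible with all the data.

We call a pointed action \emph{amenable} if $\cC$ satisfies the F\o lner condition of \cite[\S2]{Tom}. We call a factorial $\cP$ amenable if $\Delta(\cP)$ does. Finite depth implies amenability. The next theorem collects the analytic results that we quote.

\begin{thm}\label{thm:quoted}
Let $\cC$ be a unitary tensor category with countably many simple objects, equipped with any unitary dual functor.
\begin{enumerate}
\item There is a fully faithful pivotal unitary tensor functor $\cC\to\Bim_{\rm bf}(L\mathbb F_\infty\mathbin{\bar\otimes}R)$.
\item If $\cC$ is amenable, there is such a functor into $\Bim_{\rm bf}(R)$, and any two are conjugate by an invertible bimodule.
\end{enumerate}
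\end{thm}
\begin{proof}
A fully faithful unitary tensor functor $\iota:\cC\to\Bim_{\rm bf}(N)$ exists for $N=L\mathbb F_\infty$ by \cite{BHP}, and for $N=R$ in the amenable case by \cite{HY}. It is pivotal if and only if it preserves the loop values of simple objects. By \cite[Thm.~A]{Pen}, the ratio $\pi(X)$ of the left loop of $X$ to that of $\iota(X)$ defines a character of the universal grading group of $\cC$.

A trace scaling flow on $M=R\mathbin{\bar\otimes}B(\ell^2)$ gives invertible $R$-$R$-bimodules $Y_t$ of left dimension $t$, coherently multiplicative in $t>0$. Then $X\mapsto\iota(X)\otimes Y_{\pi(X)}$, for $X$ simple, defines a fully faithful pivotal functor into $\Bim_{\rm bf}(N\mathbin{\bar\otimes}R)$. This proves both existence statements.

For uniqueness, regard the two functors as cocycle actions $\iota,\iota'$ by finite index endomorphisms of $M$. For $X$ simple, $\iota_X$ and $\iota'_X$ are irreducible, and they scale the trace by the same number $r$. By \cite{MT}, an irreducible finite index endomorphism of $M$ that scales the trace by $r$ is approximately inner of rank $r$, and it is centrally trivial only if it is inner. So both actions are centrally free.

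Approximately inner endomorphisms of equal rank are approximately unitarily equivalent \cite[\S2]{Tom}. Thus $\iota_X$ and $\iota'_X$ are approximately unitarily equivalent for simple $X$, and then for all $X$ by taking direct sums. Tomatsu's theorem \cite[\S5]{Tom} states that two centrally free cocycle actions of an amenable category on a properly infinite factor with separable predual, which are objectwise approximately unitarily equivalent, are cocycle conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $\cP$ is factorial, then $\Delta(\cP)$ is a unitary tensor category by Theorem \ref{A}, and it has countably many simple objects. Apply a functor from Theorem \ref{thm:quoted} to $(\Phi,x,r,e)$. This gives a pointed action with invariant $\Lambda\Delta(\cP)=\cP$, which proves (1) and surjectivity in (2).

Conjugate pointed actions have isomorphic invariants. Conversely, an isomorphism of invariants gives an equivalence $G:\cC_1\to\cC_2$ of the pointed categories generated, by Theorem \ref{A}. The inclusion of $\cC_1$ in $\Bim_{\rm bf}(R)$, and the composite of $G$ with the inclusion of $\cC_2$, are fully faithful and pivotal. They are conjugate by Theorem \ref{thm:quoted}(2). Combining this conjugacy with $\gamma$ and $\xi$ gives a conjugacy of the pointed actions. This proves (2).

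For (3), evaluate the unit map $1\to\cP[\emptyset]$ at $\ol ba$. The result is the map $\cD(a\to b)\to\cC(\Phi(a)\to\Phi(b))$. So $\cP$ is connected if and only if $\Phi$ is fully faithful. In that case $\cP[w](d)$ is nonzero for only finitely many simple $d$, because $x_w$ has finite length. Hence $\cP[w]$ lies in $\cZ(\cD)$.

By (2), an amenable connected $\cP$ comes from a pointed action whose underlying action is fully faithful. By Theorem \ref{thm:quoted}(2) applied to $\cD$, we may conjugate that action to the fixed one. Finally, a conjugacy from the fixed action to itself is an invertible bimodule with a unitary half-braiding, that is, an invertible object of $\cD'$. So (3) follows from (2).
\end{proof}

\subsection{Limits of the classification}

Theorem \ref{D}(2) fails without amenability. Let $\Gamma$ be a countable nonamenable group, and take $\cD=\Hilb_\Gamma$ and $S=\emptyset$. The Bernoulli shift on $R$ and its tensor product with the trivial action on $R$ are both outer, so both have invariant $\cP[\emptyset]=1$. They are not conjugate, since only the second fixes nontrivial elements of the central sequence algebra \cite{Jon83}.

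Hyperfiniteness does not suffice either. Conjecture 1.1 of \cite{HPT3} concerns a bicommutant category $\mathcal B$ with two properties. It has an absorbing object whose endomorphism algebra is a hyperfinite $\rm II_\infty$ or $\rm III_1$ factor, and $\cZ(\mathcal B)\cong\Hilb(\cV)$ for a unitary braided fusion category $\cV$. The conjecture predicts that the finite depth objects of $\mathcal B$ are classified up to conjugacy by their anchored planar algebras in $\cV$.

\begin{prop}\label{prop:counter}
There is a bicommutant category with these two properties that contains two non-conjugate, symmetrically self-dual, finite depth objects with isomorphic planar algebras.
\end{prop}
\begin{proof}
Take a weakly mixing probability preserving flow on a nonatomic standard space $Y$, and let $F$ be the diagonal flow on $Y^2$. Let $\vartheta$ be a flow on $R\mathbin{\bar\otimes}B(\ell^2)$ that scales the trace by $e^{-t}$. Put
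\[
M=\big(L^\infty(Y^2)\mathbin{\bar\otimes}R\mathbin{\bar\otimes}B(\ell^2)\big)\rtimes_{F\otimes\vartheta}\mathbb R .
\]
This is a hyperfinite $\rm III_0$ factor with flow of weights $F$. The center of the core of $M\mathbin{\bar\otimes}M^{\rm op}$ consists of the functions on $Y^2\times Y^2$ invariant under $F_t\times F_{-t}$ \cite{CT}. These are constant, by weak mixing. So $M\mathbin{\bar\otimes}M^{\rm op}$ is the hyperfinite $\rm III_1$ factor.

The category $\mathcal B=\Bim(M)$ of all separable bimodules is the commutant of the trivial fusion category. It is a bicommutant category with center $\Hilb$ \cite[\S2.2]{HPT3}. The coarse bimodule $L^2M\otimes L^2M$ is absorbing, and its endomorphism algebra is $M^{\rm op}\mathbin{\bar\otimes}M$. So $\mathcal B$ has both properties.

The flip of $Y^2$ commutes with $F$. It induces an automorphism of $M$ of period two whose Connes--Takesaki module is the flip, and which is therefore outer. Since $M\cong M\mathbin{\bar\otimes}R$, an outer automorphism of $R$ of period two gives a second outer automorphism of $M$, with trivial module. Each of the two associated bimodules is symmetrically self-dual and generates $\Hilb_{\mathbb Z/2}$. So their planar algebras are isomorphic.

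Every invertible bimodule over the type III factor $M$ comes from an automorphism, and the module is a homomorphism on $\mathrm{Out}(M)$. Hence the two objects are not conjugate.
\end{proof}

\end{document}
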